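# One price per bidder suffices: sharp welfare bounds for clock auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal welfare approximation ratio of clock auctions under downward-closed constraints, including its leading constant. With $k$ maximal feasible sets it is $(1+o(1))\ln\ln k/\ln\ln\ln k$. This ratio is attained by a randomized prior-free auction. Under known independent priors it is also attained by a deterministic auction that offers each bidder a single price.

The single-price bound depends only on the VC dimension $D$ of the maximal feasible sets: it is $\ln D/(1+\ln\ln D)+O(1)$. In particular, every class of constraints of bounded VC dimension admits a constant approximation.

## 1. Introduction

### Model

There is a set $N$ of $n$ bidders with private values $v_i\ge0$. The feasible sets form a downward-closed family $\mathcal F\subseteq 2^N$, which we may assume contains all singletons. Let $\mathcal S$ be the family of maximal feasible sets. For $x\in\mathbb R_{\ge0}^N$, write
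$$x(S)=\sum_{i\in S}x_i,\qquad f(x)=\max_{S\in\mathcal S}x(S).$$
Let $x|_T$ denote $x$ with the coordinates outside $T$ set to zero. The function $f$ is monotone, positively homogeneous and subadditive.

A *clock auction* offers each bidder nondecreasing prices. Bidder $i$ accepts $p$ if $v_i\ge p$, and otherwise leaves for good. The auction serves a feasible set of the remaining bidders. As in [1], it may *reveal* a bidder's value by raising her clock until she leaves. A *single-price auction* offers one personal price to each bidder, simultaneously, and then serves a feasible set of those who accept.

The *ratio* of an auction is $\mathrm{OPT}$ divided by its expected welfare. In the Bayesian setting $\mathrm{OPT}=\mathbb E f(v)$, assumed positive and finite. In the prior-free setting $\mathrm{OPT}=f(v)$, and the bound must hold for every $v$. As in [1, 2], computation is unrestricted.

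We use four further parameters:

- $k=|\mathcal S|$.
- The *overlap* $d$ is the largest number of maximal sets containing one bidder.
- The *rank* $r$ is the largest size of a feasible set.
- $\mathrm{VC}(\mathcal S)$ is the largest size of a set $T\subseteq N$ all of whose subsets have the form $S\cap T$ with $S\in\mathcal S$.

Such a set $T$ is feasible, and each of its elements lies in at least $2^{|T|-1}$ maximal sets. Hence
$$\mathrm{VC}(\mathcal S)\le r\le n,\qquad \mathrm{VC}(\mathcal S)\le1+\log_2 d,\qquad d\le k\le 2^n.\tag{1}$$

### Previous results

Feldman, Gkatzelis, Gravin and Schoepflin [1] proved that deterministic single-price auctions achieve ratios $O(\log\log k)$ and $O(\log r)$ under known independent priors. They also obtained $O(\log\log k)$ with limited prior information, and for a randomized prior-free auction from [3]. They left open whether single-price auctions achieve a constant for disjoint maximal sets, and whether they are asymptotically weaker than general clock auctions.

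The state of the art is due to Afshinmehr, Ascher, Ashuri, Gkatzelis, Mahmoudkhan, Rubinstein and Schoepflin [2], who proved the following.

**(A)** There is a randomized prior-free clock auction with ratio $O(\log\log d/\log\log\log d)$.

**(B)** If the maximal feasible sets are disjoint, there is a randomized prior-free clock auction with ratio $19$.

**(C)** For every $\varepsilon>0$ and all large $L$, there is an instance with known i.i.d. values and $\ln n=L\ln L+O_\varepsilon(L)$ on which every clock auction has ratio at least $(1-\varepsilon)L$. See [2, §3.2 and §8].

These results fix the order of growth in $n$, $k$ and $d$, but (A) leaves the leading constant open. The auctions in (A) and (B) raise clocks repeatedly. To my knowledge, the best stated bounds for single-price auctions under general constraints are still those of [1].

### New results

**Theorem 1.** Suppose that $\mathrm{VC}(\mathcal S)\le D$, where $D\ge3$, and that the values are independent with known distributions. There is a deterministic single-price auction with ratio at most
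$$\frac{\ln D}{1+\ln\ln D}+O(1).$$

**Theorem 2.** Suppose that $\min\{r,\ln d\}\le m$. There is a randomized prior-free clock auction with ratio at most
$$(1+o(1))\frac{\ln m}{\ln\ln m}\qquad(m\to\infty).$$

**Theorem 3.** Suppose that $\min\{r,\ln k\}\le m$, and that the values are independent and atomless. The ratio in Theorem 2 is achieved by a randomized single-price auction that knows only one sample from each distribution.

**Corollary 4.** The optimal worst-case ratio is $(1+o(1))\ln n/\ln\ln n$ in terms of $n$, and likewise for $r$. It is $(1+o(1))\ln\ln k/\ln\ln\ln k$ in terms of $k$, and likewise for $d$. This holds for each of the following classes:

- deterministic single-price auctions with independent priors;
- all clock auctions with i.i.d., independent or correlated priors;
- randomized prior-free clock auctions.

With independent priors, the optimal ratio in terms of $D$ is $(1+o(1))\ln D/\ln\ln D$.

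These results go beyond [1, 2] in three ways.

1. **The leading constant is 1.** This closes the constant-factor gap between (A) and (C).
2. **Single prices are worst-case optimal.** The main bound of [1] improves by an unbounded factor within the same class of auctions. Further rounds cannot improve even the leading constant. Disjoint sets have VC dimension at most 1, so single prices achieve a constant there.
3. **VC dimension replaces overlap.** Suppose, for example, that the bidders are points in the plane and the seller can serve those in one unit disk. Then the VC dimension is at most 3. If any two maximal sets share at most $t$ bidders, it is at most $t+1$. The overlap is unbounded in both classes, and so is the bound in (A). Theorem 1 gives a constant for disks and for each fixed $t$.

The proof of Theorem 1 uses none of (A)–(C). We use (B) only for the overlap case of Theorem 2, and (C) only for the lower bounds in Corollary 4. Implied constants in the proof of Theorem 1 are absolute.

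## 2. Single prices for values in a bounded range

In Sections 2–4 the values are independent. Let $\mathrm{SP}$ be the supremum of the expected welfare of deterministic single-price auctions. A randomized single-price auction also has expected welfare at most $\mathrm{SP}$, as one sees by conditioning on its coins.

For $x\ge1$, put $g(x)=x/(1+\ln x)$.

**Lemma 5.** Let $\tau>0$, $H\ge e$, and $y_i=v_i\mathbf 1[\tau\le v_i<H\tau]$. Then
$$\mathbb Ef(y)\le(1+g(\ln H))\,\mathrm{SP}.$$

*Proof.* Scale so that $\tau=1$. Put $x=\ln H$ and $\alpha=1+g(x)$.

**Prices.** Fix a bidder and omit her index. If $y=0$ almost surely, reject her. Otherwise set $p_0=1$ and define recursively
$$u_j=\Pr[y\ge p_j],\qquad c_j=\mathbb E[y\mid y\ge p_j],\qquad p_{j+1}=\alpha c_j.$$
Stop at the first $L$ with $u_{L+1}=0$. Such an $L$ exists because $\alpha>1$ and $y<H$. For $1\le j\le L$, let $s_j=c_j/c_{j-1}$. Then $s_j\ge\alpha$ and $\sum_j\ln s_j\le x$.

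Offer $p_j$ with probability $\pi_j$, where
$$\pi_0=\frac1\alpha,\qquad \pi_j=\frac1\alpha\cdot\frac{s_j-\alpha}{s_j-1}\quad(1\le j\le L).$$
Reject the bidder with the remaining probability. To check that this is possible, use $x/s\ge1+\ln(x/s)$ to get
$$\sum_{j=1}^L\frac1{s_j-1}\ge\sum_{j=1}^L\frac{1+\ln x-\ln s_j}{x}\ge\frac L{\alpha-1}-1.$$
It follows that
$$\alpha\sum_{j=0}^L\pi_j=1+L-(\alpha-1)\sum_{j=1}^L\frac1{s_j-1}\le\alpha.$$

**Selection.** Give the bidder the score $X=c_j$ if she is offered $p_j$ and accepts, and $X=0$ otherwise. We have $\mathbb E[v\mid v\ge p_j]\ge c_j$, because outcomes with $v\ge p_j>y$ have $v\ge H$. Serve a feasible set of acceptors of maximum total score. By independence, the expected welfare is at least $\mathbb Ef(X)$.

**Comparison for one bidder.** We claim that
$$\mathbb E(\alpha X-t)^+\ge\mathbb E(y-t)^+\qquad\text{for all }t\ge0.\tag{2}$$
The left side is affine between consecutive points of $0,p_1,\dots,p_{L+1}$. The right side is convex and vanishes for $t\ge p_{L+1}$. It therefore suffices to check $t=0,p_1,\dots,p_L$.

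At $t=0$, the left side is at least $\alpha\pi_0u_0c_0=\mathbb Ey$. At $t=p_j$, it is at least
$$\alpha\pi_ju_j(c_j-c_{j-1})=u_j(c_j-\alpha c_{j-1})=\mathbb E(y-p_j)^+.$$
This proves (2).

**All bidders.** With the other coordinates fixed, $f$ has the form $z_i\mapsto A+(z_i-t)^+$ for some $t\ge0$. By independence and (2), replacing $y_i$ by $\alpha X_i$ one coordinate at a time never decreases the expectation. Hence $\mathbb Ef(y)\le\alpha\,\mathbb Ef(X)\le\alpha\,\mathrm{SP}$. ∎

## 3. Small values and VC dimension

**Lemma 6.** There is an absolute constant $C\ge1$ such that the following holds. If $\mathrm{VC}(\mathcal S)\le D$, $D\ge3$, $\tau>0$ and $z_i=v_i\mathbf 1[v_i<\tau]$, then
$$\mathbb Ef(z)\le C(\mathrm{SP}+\tau D\ln D).$$

We use two classical facts about families of VC dimension at most $D$.

- **Sauer's lemma [4].** For any $P\subseteq N$, there are at most $(|P|+1)^D$ distinct sets $S\cap P$ with $S\in\mathcal S$.
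- **Haussler's packing bound [5].** Let $\nu$ be a probability measure on $N$, and let $0<\epsilon\le1$. A subfamily whose distinct members satisfy $\nu(S\triangle S')>\epsilon$ has size at most $e(D+1)(2e/\epsilon)^D$.

The idea of the proof is as follows. Suppose that random prices earn little, and add a sparse random part of the optimum to the acceptors. The best feasible set must then cover many of the added bidders. The VC bound forces it to cover much of the optimum as well. But few bidders were added, so this set carries little information about the other values. It therefore cannot be worth much more than its mean.

This planting argument is inspired by the work of Park and Pham on selector processes [6]. Treating the larger scales first follows Rubinstein and Singla [7]. Choosing a price level in proportion to its contribution to welfare appears, for disjoint groups, in [2].

*Proof.* Scale so that $\tau=1$, and fix an integer $a_0\ge1$. Let $y_i=0$ if $z_i<2^{-a_0}$. Otherwise let $y_i$ be $z_i$ rounded down to a power of two. Since $f(z)\le2f(y)+n2^{-a_0}$, it suffices to bound $M=\mathbb Ef(y)$ uniformly in $a_0$.

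Put $\Delta=D\ln(2+M)$ and $\mu_i=\mathbb Ey_i$. Serving a fixed set at price zero shows that
$$\mu(S)\le\mathrm{SP}\qquad(S\in\mathcal S).\tag{3}$$

**Step 1: prices and stages.** For $1\le a\le a_0$, define
$$w_{ia}=\frac{2^{-a}\Pr[y_i=2^{-a}]}{\mu_i},\qquad \delta_{ia}=\frac{w_{ia}+2^{-a}}6,\qquad \lambda_{ia}=\ln\frac1{\delta_{ia}},$$
with $w_{ia}=0$ if $\mu_i=0$. Then
$$\sum_aw_{ia}\le1,\qquad\sum_a\delta_{ia}\le1,\qquad 1\le\lambda_{ia}\le3a,\qquad w_{ia}\le6e^{-\lambda_{ia}}.$$
When $y_i=2^{-a}$, write $\delta_i=\delta_{ia}$ and $\lambda_i=\lambda_{ia}$. When $y_i=0$, put $\delta_i=0$.

Consider the auction that independently offers each bidder $i$ the price $2^{-a}$ with probability $\delta_{ia}$, rejects her otherwise, and then maximizes revenue. Let $W$ be the set of bidders whose price equals $y_i$. Given $y$, it contains each $i$ independently with probability $\delta_i$. All its members accept, so
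$$\mathbb Ef(y|_W)\le\mathrm{SP}.\tag{4}$$

Say that a bidder with $y_i>0$ has *stage* $j$ if $2^{-j-1}<y_i/\lambda_i\le2^{-j}$. If $y_i=2^{-a}$, then $j\ge a\ge1$. Thus a bidder of stage $j$ satisfies
$$2^{-j-1}\lambda_i<y_i\le3j2^{-j}.\tag{5}$$
In particular, a feasible set contains at most $2^{j+1}f(y)$ bidders of stage $j$. Only finitely many stages are possible, and below $j$ runs from 1 to the largest.

Let $h_{ij}=y_i$ if $i$ has stage at least $j$, and $h_{ij}=0$ otherwise. We claim that
$$\mathbb E\exp\big(2^{j-1}(h_{ij}-4\mu_i)\big)\le1.\tag{6}$$
Put $x_a=2^{j-1-a}$. The levels $a$ that give stage at least $j$ satisfy $\lambda_{ia}\ge2x_a$. Summing over these levels and using $e^x-1\le xe^x$ gives
$$\mathbb Ee^{2^{j-1}h_{ij}}-1\le2^{j-1}\mu_i\sum_aw_{ia}e^{x_a}.$$
The terms with $x_a\le1$ sum to at most $e$. The others sum to at most $6(e^{-2}+e^{-4}+e^{-8}+\cdots)<1$. The whole sum is therefore at most 4, which proves (6).

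**Step 2: planting.** The objects defined from here on are used only in the analysis. Ties are broken by a fixed order.

Let $S^*\in\mathcal S$ maximize $y(S)$, and let $O_j$ be its set of stage-$j$ bidders. Let $R$ contain each bidder independently with probability $1/2$, independently of $y$. Put $\beta=1/128$. Form $Z$ by keeping each member of $R\cap\bigcup_jO_j$ independently with probability $\beta$. Write $Z_j=Z\cap O_j$ and $Z_{\le j}=Z_1\cup\dots\cup Z_j$. Then $Z$ is feasible and $\mathbb Ey(Z)=\beta M/2$.

Given $(y,R,Z)$, draw independent sets $W_0,W_1,\dots\subseteq R$, each containing every $i\in R$ independently with probability $\delta_i$. Put $Y_j=W_j\cup Z_{\le j}$, with $Y_0=W_0$. Let $S_j\in\mathcal S$ maximize $y(S\cap Y_j)$. Then
$$f(y|_{Y_j})\le f(y|_{W_j\cup Z_{\le j-1}})+y(S_j\cap Z_j).$$
Given $y$, the set $W_j\cup Z_{\le j-1}$ has the same law as $Y_{j-1}$, so the expectations telescope. The last $Y_j$ contains $Z$, and (4) bounds the term for $Y_0$. Therefore
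$$\sum_j\mathbb Ey(S_j\cap Z_j)\ge\beta M/2-\mathrm{SP}.\tag{7}$$

**Step 3: trimming.** Let $P_j$ be the set of stage-$j$ bidders in $S_j\cap R$. Partition $\mathcal S$ into cells so that any $S,S'$ in the same cell satisfy
$$S\cap P_j=S'\cap P_j,\qquad \mu\big(S_j\cap(S\triangle S')\big)\le2^{-j}\mu(S_j).$$
To do this, take a maximal $2^{-j-1}$-packing for the normalized restriction of $\mu$ to $S_j$, and assign each set to a nearest member. Skip this if $\mu(S_j)=0$. Then refine the partition according to the intersection with $P_j$.

Choose the partition, and one representative of each cell, by a fixed rule depending only on $(j,S_j,P_j)$. By the two classical facts, the number $\kappa_j$ of cells satisfies
$$\kappa_j\le e(D+1)(2^{j+2}e)^D\big(2^{j+1}f(y)+1\big)^D.$$
Jensen's inequality gives $\mathbb E\ln\kappa_j=O(j\Delta)$.

Let $Q_j$ be the intersection of $S_j$ with the representative of the cell containing $S^*$. Since $S_j\cap Z_j\subseteq P_j\cap S^*$, we have
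$$Q_j\cap Z_j=S_j\cap Z_j.\tag{8}$$
Also $\mu(Q_j\setminus S^*)\le2^{-j}\mathrm{SP}$, so (3) gives
$$\mu\Big(\bigcup_jQ_j\Big)\le2\,\mathrm{SP}.\tag{9}$$

We will bound the following quantity from both sides:
$$V=\sum_j\mathbb E\,y\big((Q_j\cap O_j)\setminus R\big).$$

**Step 4: a lower bound on $V$.** Condition on $y$, and put $b_j=3j2^{-j}$. For $i\in O_j$, the number $x=y_i/b_j$ lies in $[0,1]$ by (5). Hence
$$\mathbb E\,e^{x\mathbf 1[i\in Z]-4\beta x\mathbf 1[i\notin R]}=1+\tfrac\beta2(e^x-1)+\tfrac12(e^{-4\beta x}-1)\le1.$$
Here we used $e^u-1\le2u$ and $e^{-u}-1\le-u/2$ on $[0,1]$. By independence, every fixed $Q\subseteq O_j$ satisfies
$$\mathbb E\exp\Big(\frac{y(Q\cap Z)-4\beta\,y(Q\setminus R)}{b_j}\Big)\le1.$$

The set $Q_j\cap O_j$ belongs to the family $\{S\cap S'\cap O_j:S,S'\in\mathcal S\}$. This family depends only on $y$, and it has at most $(|O_j|+1)^{2D}$ members. Sum the last inequality over the family, apply Jensen's inequality, and average over $y$. This gives
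$$\mathbb Ey(Q_j\cap Z_j)\le4\beta\,\mathbb Ey\big((Q_j\cap O_j)\setminus R\big)+2Db_j\,\mathbb E\ln(|O_j|+1).$$
The last term is $O(j^22^{-j}\Delta)$. Summing over $j$ and using (7) and (8), we obtain
$$\beta M/2-\mathrm{SP}\le4\beta V+O(\Delta).\tag{10}$$

**Step 5: an upper bound on $V$.** Let $U_j=Q_j\setminus(R\cup Q_1\cup\dots\cup Q_{j-1})$. These sets are disjoint. A bidder $i\in(Q_j\cap O_j)\setminus R$ lies in $U_t$ for some $t\le j$, and then $h_{it}=y_i$. Since the sets $O_j$ are also disjoint,
$$V\le\sum_j\mathbb E\sum_{i\in U_j}h_{ij}.\tag{11}$$

Fix $j$. The data $(R,y|_R,Y_1,\dots,Y_j)$ determine $S_1,\dots,S_j$ and the first $j$ partitions. For any choice $c$ of one cell from each partition, let $U_j(c)$ be the set obtained by using those cells in place of the cells containing $S^*$. Define
$$\Xi(y,R,Y_1,\dots,Y_j)=\frac1{\kappa_1\cdots\kappa_j}\sum_c\exp\Big(2^{j-1}\sum_{i\in U_j(c)}(h_{ij}-4\mu_i)\Big).$$

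First evaluate this function with $W_t$ in place of each $Y_t$. Conditional on $(R,y|_R,W_1,\dots,W_j)$, each $U_j(c)$ is a fixed subset of $N\setminus R$. The values outside $R$ are still independent with their original laws. So (6) gives
$$\mathbb E\,\Xi(y,R,W_1,\dots,W_j)\le1.$$

Next condition on $(y,R,Z)$. The law of $(Y_1,\dots,Y_j)$ is that of $(W_1,\dots,W_j)$ conditioned on the event that $W_t\supseteq Z_{\le t}$ for all $t\le j$. This event has probability $e^{-K_j}$, where $K_j=\sum_{t\le j}\lambda(Z_{\le t})$. Since $\Xi\ge0$, it follows that
$$\mathbb E\big[e^{-K_j}\,\Xi(y,R,Y_1,\dots,Y_j)\big]\le1.$$
Keep only the term of $\Xi$ given by the cells containing $S^*$, and apply Jensen's inequality:
$$\mathbb E\sum_{i\in U_j}(h_{ij}-4\mu_i)\le2^{1-j}\sum_{t\le j}\mathbb E\big[\ln\kappa_t+\lambda(Z_{\le t})\big].$$
Sum over $j$. By (9) and (11),
$$V\le8\,\mathrm{SP}+4\sum_t2^{-t}\,\mathbb E\big[\ln\kappa_t+\lambda(Z_{\le t})\big].$$
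A bidder $i\in Z_j$ contributes at most $2^{1-j}\lambda_i\le4y_i$ to $\sum_t2^{-t}\lambda(Z_{\le t})$, by (5). Hence
$$V\le8\,\mathrm{SP}+16\,\mathbb Ey(Z)+O(\Delta)=8\,\mathrm{SP}+8\beta M+O(\Delta).\tag{12}$$

**Conclusion.** Substitute (12) into (10). With $\beta=1/128$, this gives
$$M\le640\,\mathrm{SP}+C_0D\ln(2+M)$$
for an absolute constant $C_0\ge1$. The inequality $\ln u\le u/(2C_0D)+\ln(2C_0D)$ bounds the last term by $M/2+O(D\ln D)$. The lemma follows. ∎

## 4. Proof of Theorem 1

We treat the largest values as in [1]. Offer everyone the price $2\,\mathrm{OPT}$, and serve a bidder if she alone accepts. By Markov's inequality, for each $i$, no other bidder accepts with probability at least $1/2$. By independence,
$$\sum_i\mathbb E\big[v_i\mathbf 1[v_i\ge2\,\mathrm{OPT}]\big]\le2\,\mathrm{SP}.\tag{13}$$

Put $\ell=\ln D$, $\tau=\mathrm{OPT}/(2CD\ell^2)$ and $H=4CD\ell^2$. Split the values at $\tau$ and at $H\tau=2\,\mathrm{OPT}$. Subadditivity, Lemma 6, Lemma 5 and (13) give
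$$\mathrm{OPT}\le\frac{\mathrm{OPT}}{2\ell}+\big(C+3+g(\ln H)\big)\mathrm{SP}.$$

We have $\ln H=\ell+O(1+\ln\ell)$, and $0\le g'(x)\le1/(1+\ln\ell)$ for $x\ge\ell$. So $g(\ln H)\le g(\ell)+O(1)$. Since $g(\ell)\le\ell$,
$$\frac{\mathrm{OPT}}{\mathrm{SP}}\le\Big(1+\frac1\ell\Big)\big(g(\ell)+O(1)\big)=g(\ell)+O(1).$$
A deterministic single-price auction with welfare sufficiently close to $\mathrm{SP}$ proves the theorem. ∎

## 5. Prior-free auctions

In this section $v$ is fixed and unknown to the auction.

Sampling with calibrated scores on a window of values also appears in [2]. What matters in the next lemma is that the coefficient of $B$ tends to 1 as $\gamma\to0$.

**Lemma 7.** Let $\tau>0$, $s>1$, $0<\gamma<1$, and let $B\ge1$ be an integer. Put $y_i=v_i\mathbf 1[\tau\le v_i<s^B\tau]$. There is a prior-free clock auction whose expected welfare $A$ satisfies
$$f(y)\le\Big(\frac B{1-\gamma}+\frac s\gamma\Big)A.$$

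*Proof.* Let $t_b=s^{b-1}\tau$ for $1\le b\le B$. Treat each bidder independently as follows.

- With probability $\gamma$, reveal her value. If $v_i\in[t_b,st_b)$, give her the score $st_b$ with probability $v_i/(st_b)$.
- Otherwise, offer her $t_b$ for a uniformly random $b$. If she accepts, give her the score $st_b$.

All other scores are zero. Let $S$ be a feasible set of maximum score, with ties broken by a fixed order. Serve the members of $S$ who accepted an offer in the second case. Note that $S$ depends only on the scores, and not on how they arose.

Suppose that $v_i\in[t_b,st_b)$. Let $x_i$ be the probability that $i\in S$ when her score is set to $st_b$ and the other scores are random. As a revealed bidder, she contributes exactly $\gamma v_ix_i$ to the expected score of $S$. As a bidder offered $t_b$, she contributes $(1-\gamma)v_ix_i/B$ to $A$. So the revealed bidders contribute at most $\gamma BA/(1-\gamma)$ to the expected score of $S$.

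Every unrevealed member of $S$ with positive score is served, and her score is at most $s$ times her value. These bidders contribute at most $sA$.

On the other hand, each bidder has expected score at least $\gamma y_i$, so the expected score of $S$ is at least $\gamma f(y)$. Thus $\gamma f(y)\le\gamma BA/(1-\gamma)+sA$. ∎

The next lemma combines the sampling auction of [3] with the routing argument of [2, §3.3]. We include the proof because we need this form of the statement.

**Lemma 8.** Let $m\ge2$, $m\ge\min\{r,\ln d\}$ and $\tau>0$. Put $z_i=v_i\mathbf 1[v_i<\tau]$. There is a prior-free clock auction whose expected welfare $A$ satisfies
$$f(z)\le304(A+m\tau).$$

*Proof.* Put $M=f(z)$. We may assume that $M\ge128m\tau$. Since $M\le r\tau$, this forces $m\ge\ln d$. Call $S\in\mathcal S$ *heavy* if $z(S)\ge M/4$. Run each of the following auctions with probability $1/2$.

**(a)** Reveal each bidder independently with probability $1/2$, and let $T$ be the revealed set. Choose $S\in\mathcal S$ maximizing $z(S\cap T)$, and serve $S\setminus T$ at price zero.

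**(b)** Order $\mathcal S$ uniformly at random, and assign each bidder to the first set containing her. Run the auction of (B) on the resulting disjoint groups.

Suppose first that there are at most $e^m$ heavy sets. For a heavy $S$, the Chernoff bound shows that each of $z(S\cap T)$ and $z(S\setminus T)$ is below $z(S)/4$ with probability at most $e^{-z(S)/(16\tau)}\le e^{-2m}$. With probability at least $1-2e^{-m}\ge1/2$, none of these events occurs. The set chosen in (a) then has $z(S\cap T)\ge M/4$. It is therefore heavy, and $z(S\setminus T)\ge M/16$. So $A\ge M/64$.

Otherwise, fix $d$ heavy sets and condition on which of them comes first in (b). Call it $S$. Each $i\in S$ lies in at most $d-1$ other maximal sets, so she is assigned to $S$ with probability at least $d/(2d-1)\ge1/2$. The best group thus has expected value at least $M/8$. So $A\ge M/(2\cdot8\cdot19)=M/304$. ∎

### Proof of Theorem 2

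Let $m$ be large, and set
$$\ell=\ln m,\quad\gamma=\frac1{\ln\ell},\quad s=\gamma^3\ell,\quad B=\Big\lceil\frac{\ln(m/\gamma^2)}{\ln s}\Big\rceil,\quad K=\frac B{1-\gamma}+\frac s\gamma.$$
Since $\ln s=\ln\ell-3\ln\ln\ell$, we have $K=(1+o(1))\ell/\ln\ell$.

The auction has three branches, chosen with probabilities $\gamma$, $\gamma$ and $1-2\gamma$. The first is the English auction, which serves a bidder of the highest value $v_{\max}$.

The other two branches begin by revealing a set $P$ that contains each bidder independently with probability $\gamma$. They put $\tau=\gamma f(v|_P)/m$, and serve nobody if $\tau=0$. The second branch then runs the auction of Lemma 8, and the third runs that of Lemma 7. Both treat the members of $P$ as having value zero. Let $A_2(P)$ and $A_3(P)$ be their expected welfares given $P$, and let $A$ be the expected welfare of the whole auction.

If $v_{\max}>\gamma^2\mathrm{OPT}/4$, the first branch gives $A\ge\gamma^3\mathrm{OPT}/4\ge\mathrm{OPT}/K$.

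Otherwise, let $O$ be an optimal set. The variable $v(O\cap P)$ has mean $\gamma\,\mathrm{OPT}$ and variance at most $\gamma v_{\max}\mathrm{OPT}$. By Chebyshev's inequality, the event
$$G=\{v(O\cap P)\ge\gamma\,\mathrm{OPT}/2\}$$
has probability at least $1-\gamma$. On $G$,
$$s^B\tau\ge f(v|_P)/\gamma\ge\mathrm{OPT}/2>v_{\max},\qquad m\tau\le\gamma\,\mathrm{OPT}.$$
So Lemmas 7 and 8 together cover all values outside $P$. Using $K\gamma\ge304$, we obtain on $G$ that
$$\begin{aligned}\mathrm{OPT}-v(O\cap P)&\le KA_3(P)+304A_2(P)+304\gamma\,\mathrm{OPT}\\&\le\frac K{1-2\gamma}\big[(1-2\gamma)A_3(P)+\gamma A_2(P)\big]+304\gamma\,\mathrm{OPT}.\end{aligned}$$
Multiply by $\mathbf 1_G$ and take expectations. This gives
$$(1-306\gamma)\,\mathrm{OPT}\le\frac{K}{1-2\gamma}\,A,$$
which proves the theorem. ∎

### Proof of Theorem 3

The values are almost surely distinct. Make two changes to the auction above.

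First, replace the English auction. Reveal each bidder independently with probability $1/2$, offer the others the highest revealed value (zero if there is none), and serve one acceptor. This serves the highest bidder with probability at least $1/4$. That suffices, since $\gamma^3/16\ge1/K$ for large $m$.

Second, use only auction (a) in Lemma 8. The lemma remains valid: it is trivial if $m\ge r$, and otherwise there are at most $k\le e^m$ heavy sets.

The resulting auction chooses the bidders to reveal by coin flips alone, and then makes at most one offer to each other bidder, simultaneously. Following the simulation idea of Azar, Kleinberg and Weinberg [8], reject the bidders who would be revealed and use their samples in place of their values.

This is a single-price auction. Conditional on the coins, the simulated profile has the true product distribution, and it agrees with the true profile on every served bidder. The prior-free guarantee therefore carries over in expectation. ∎

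## 6. Proof of Corollary 4

The upper bounds follow from Theorems 1 and 2, together with (1). A prior-free guarantee holds in expectation under every prior, including correlated ones.

For the lower bounds, suppose that $n$, $r$ or the VC dimension must be at most $x$. Take the largest $L$ for which the instance in (C) has at most $x$ bidders. Then $L=(1+o(1))\ln x/\ln\ln x$, and the instance is admissible by (1). If instead $k$ or $d$ must be at most $x$, use an instance with at most $\log_2x$ bidders. Now let $\varepsilon\to0$. These instances have known i.i.d. values and defeat every clock auction, so the bound applies to all the listed classes. ∎

## 7. What remains open

We do not know whether the VC-dimension bound holds without priors. We also do not determine the second-order term of the optimal ratio. Finally, Theorem 3 uses samples and randomization, so it does not settle the model of [1] in which a deterministic auction knows only the means and $\mathrm{OPT}$.
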